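\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Stability of a Nonlinearity in a Parabolic Equation from the Flux at One Boundary Point: A Barrier Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choy, Deng, Jin and Kian recently stated two H\"older estimates for recovering a reaction term from the flux on a part of the boundary. The first applies when the observed part contains a maximum point of the Dirichlet datum, and the second when it does not. We give a short proof of the first, using only the weak maximum principle and explicit barriers. The proof needs the flux at one point and improves the exponent from $(d+2)^{-(N+1)}$ to $2^{-(N+1)}$, where $d$ is the dimension and $N$ bounds the number of sign changes of the difference of the reaction terms. The second estimate is false as stated, as we show by an example in a ball. We replace it by an estimate of logarithmic type, valid at every boundary point and optimal for $N=0$.
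\end{abstract}

\section{Introduction}
Fix $T>0$, $\alpha\in(0,1)$ and a bounded connected open set $\Omega\subset\R^d$ of class $\mathcal C^{2+\alpha}$, and put $Q=\Omega\times(0,T]$. Let $A$ be a symmetric matrix field and $B$ a vector field, with entries in $\mathcal C^{1+\alpha}(\overline Q)$, such that $A\zeta\cdot\zeta\geq c_0|\zeta|^2$ for some $c_0>0$ and all $\zeta\in\R^d$. Write
\[
Lu=\partial_tu-\nabla\cdot(A\nabla u)+B\cdot\nabla u .
\]
For two reaction terms $F_1$ and $F_2$, we compare the solutions of
\begin{equation}\label{IBVP}
\left\{\begin{aligned}
Lu_j+F_j(u_j)&=0 &&\text{in }Q,\\
u_j&=\varphi(t)g(x) &&\text{on }\partial\Omega\times(0,T],\\
u_j(\cdot,0)&=0 &&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The inverse problem is to control $F_2-F_1$ by the difference of the fluxes $\partial_{\nu_A}u_j=A\nabla u_j\cdot\nu$ on part of $\partial\Omega$, where $\nu$ is the outer unit normal. In models of heat conduction or chemical kinetics, this means identifying a reaction law from one experiment.

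The maximum principle has long been used to prove uniqueness in this problem, notably by DuChateau and Rundell \cite{DR} and by Choulli and Zeghal \cite{CZ}. Isakov \cite{Is} treated more general nonlinearities by linearization, using infinitely many experiments. For one experiment, conditional H\"older stability was obtained in one dimension in \cite{EEK}. In higher dimensions it was obtained in \cite{CY,COY}, for constant coefficients and data on the whole boundary. For an elliptic analogue with a one-parameter family of excitations, Kian, Liu, Wang and Zheng \cite{KLWZ} derived H\"older estimates at one boundary point from bounds on the Poisson kernel. At a maximum point of $g$ their exponent is a power of $1/2$, as ours will be.

The closest work is that of Choy, Deng, Jin and Kian \cite{CDJK}, who consider variable coefficients and data on any open set $S\subset\partial\Omega$. Their main result, \cite[Theorem 2.2]{CDJK}, consists of two H\"older estimates. Its proof uses a family of adjoint problems, Schauder estimates for the direct and adjoint solutions, and an $L^1$ bound drawn from the fundamental solution.

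Our purpose is to replace these tools by a direct comparison. If $F_2-F_1$ takes a value $m>0$, then $u_1-u_2$ is driven by a source of size $m$ on a ball of radius comparable to $m$ that touches the boundary. A paraboloid on this ball produces a flux of size $m^2$. This proves the first estimate of \cite{CDJK} in a stronger form. We do not prove the second estimate as stated, because it is false. We give a counterexample and prove substitutes.

Section \ref{sec:main} contains the statements. Section \ref{sec:prelim} gives the preliminary lemmas and the uniqueness proof, Section \ref{sec:stab} the stability proofs, and Section \ref{sec:example} the counterexample. Unless indicated otherwise, constants depend only on $\Omega,T,A,B$ and the bounds $M,\kappa$ below.

\section{Main results and discussions}\label{sec:main}
Our assumptions are those of \cite{CDJK}. The function $g$ satisfies $\|g\|_{\mathcal C^{2+\alpha}(\partial\Omega)}\leq\kappa$ and $g(\partial\Omega)=[0,R]$ with $R>0$. The profile $\varphi\in\mathcal C^\infty([0,T])$ satisfies $\|\varphi\|_{\mathcal C^{1+\alpha/2}([0,T])}\leq\kappa$ and
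\[
\varphi=0\text{ on }[0,T_1],\qquad \varphi'>0\text{ on }(T_1,T_2),\qquad \varphi=1\text{ on }[T_2,T],
\]
where $0\leq T_1<T_2\leq T$ and $T_2-T_1\geq T/4$. For $j=1,2$,
\begin{equation}\label{Fj}
F_j\in\mathcal C^1(\R),\qquad F_j(0)=0,\qquad F_j'\geq0,\qquad \|F_j\|_{\mathcal C^1([0,R])}\leq M .
\end{equation}
Problem \eqref{IBVP} has a unique classical solution \cite[Chapter V]{LSU}. We use only that it is continuous on $\overline Q$ and of class $\mathcal C^{2,1}$ on $\overline\Omega\times(0,T]$. Set
\[
F=F_2-F_1,\qquad w=u_1-u_2,\qquad \|F\|=\max_{[0,R]}|F|,
\]
and, for $x\in\partial\Omega$ and a non-empty open set $S\subset\partial\Omega$,
\[
\mu(x)=\sup_{0<t<T}|\partial_{\nu_A}w(x,t)|,\qquad \mu_S=\sup_{x\in S}\mu(x).
\]
By continuity, $\mu(x)\leq\mu_S$ for all $x\in\overline S$. We say that $F$ \emph{changes sign at most $N$ times} if there are points $0=s_0\leq s_1\leq\dots\leq s_{N+1}=R$ such that $F\geq0$ or $F\leq0$ on each $[s_j,s_{j+1}]$. Under this hypothesis, \cite[Theorem 2.2]{CDJK} asserts that
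\begin{align}
\|F\|&\leq C\mu_S^{1/(d+2)^{N+1}} &&\text{if $g=R$ somewhere on $S$},\label{first}\\
\|F\|&\leq C\mu_S^{1/(d+3)^{N+1}} &&\text{otherwise},\label{second}
\end{align}
with constants that may also depend on $N$ and $S$, but depend on $\varphi$ only through $\kappa$.

We first record a one-point version of the uniqueness result \cite[Theorem 2.1]{CDJK}.

\begin{theorem}\label{thm:unique}
If $F$ changes sign finitely many times and $\mu(x_0)=0$ for some $x_0\in\partial\Omega$, then $F_1=F_2$ on $[0,R]$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{thm:holder}
Suppose that $F$ changes sign at most $N$ times, and let $x'\in\partial\Omega$ satisfy $g(x')=R$. There is $C=C(\Omega,T,A,B,M,\kappa)$ such that
\[
\|F\|\leq C\mu(x')^{\gamma}\qquad\text{for every }0<\gamma\leq2^{-(N+1)}.
\]
\end{theorem}

The choice $\gamma=(d+2)^{-(N+1)}$ gives \eqref{first}, with a constant independent of $N$ and $S$. The choice $\gamma=(2/(d+3))^{N+1}$ gives the first estimate of \cite[Corollary 2.1]{CDJK}, without the $\mathcal C^2$ hypothesis made there. Theorem \ref{thm:holder} also gives \eqref{second} when $g=R$ somewhere on $\partial S$. In general, however, \eqref{second} fails. Put
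\[
\omega(\sigma)=\frac1{\log(1+1/\sigma)}\quad(\sigma>0),\qquad\omega(0)=0.
\]

\begin{proposition}\label{prop:false}
Let $d\geq2$, let $\Omega$ be the unit ball, and take $A=I$, $B=0$, $T=R=1$, $g(x)=(x_1)_+^3$, $S=\{x\in\partial\Omega:x_1<-3/4\}$, $M=4$ and $N=0$.
\begin{enumerate}
\item[\rm(i)] For $\varphi(t)=t^2$, there is a family of pairs satisfying \eqref{Fj}, with $F\geq0$, along which $\mu_S\to0$ and $\|F\|\geq\omega(\mu_S)/8>0$. Hence $\|F\|\leq C\mu_S^\gamma$ fails for all $C,\gamma>0$.
\item[\rm(ii)] If one requires $T_2<T$, then for a suitable fixed $\kappa$ there are still no $C,\gamma>0$ for which $\|F\|\leq C\mu_S^\gamma$ holds for all admissible $\varphi$, $F_1$ and $F_2$.
\end{enumerate}
\end{proposition}

For an arbitrary position of the measurement we have the following substitutes.

\begin{theorem}\label{thm:remote}
Suppose that $F$ changes sign at most $N$ times.
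\begin{enumerate}
\item[\rm(i)] For every $x_0\in\partial\Omega$ we have $\|F\|\leq C^{N+1}\omega_{N+1}(\mu(x_0))$, where $\omega_k$ is the $k$-fold composition of $\omega$.
\item[\rm(ii)] If $N=0$ and $T_2<T$, then \eqref{second} holds for every non-empty open $S\subset\partial\Omega$, with a constant depending also on $S$ and $T_2$.
\end{enumerate}
\end{theorem}

Proposition \ref{prop:false} shows that for $N=0$ the modulus in (i) is optimal, and that the dependence on $T_2$ in (ii) is necessary. Two questions are not settled here. One is whether the iteration of $\omega$ is needed for $N\geq1$. The other is whether \eqref{second} holds for $N\geq1$ if one assumes $T_2<T$ and lets the constant depend on $\varphi$.

Several ingredients are borrowed. The linear equation for $w$, the localization near a maximum point of $g$, and the induction over the intervals of constant sign come from \cite{CDJK,KLWZ}. The proof of Theorem \ref{thm:unique} is the classical argument in the spirit of \cite{DR,CZ}. The proof of Theorem \ref{thm:remote}(ii) is the duality argument of \cite{CDJK}, applied with one fixed adjoint solution. Boundary barriers and barriers on moving balls are standard devices from the theory of the maximum principle \cite{Li,PW}. What we add is their use at the scale $r\sim F(s)$, which removes duality and regularity estimates from the proof of \eqref{first}, and the counterexample.

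\section{Preliminaries and proof of uniqueness}\label{sec:prelim}
Fix $x'\in\partial\Omega$ with $g(x')=R$. Let $\Ball(y,r)$ denote the open ball with centre $y$ and radius $r$. Since $\partial\Omega$ is $\mathcal C^2$, there is $r_0\in(0,1]$ such that
\begin{equation}\label{ball}
\Ball(x-r\nu(x),r)\subset\Omega\qquad\text{for }x\in\partial\Omega,\ 0<r\leq r_0.
\end{equation}

We use the weak maximum principle in the following form. Let $D\subset Q$ be a cylinder $U\times(a,b]$ with $U$ open, or a tube $\{|x-\xi(t)|<r,\ a<t\leq b\}$ with $\xi$ continuous. Let $q\geq0$ and $v\in\mathcal C(\overline D)\cap\mathcal C^{2,1}(D)$. Then
\begin{equation}\label{MP}
(L+q)v\geq0\text{ in }D\ \text{ and }\ v\geq0\text{ on }\overline D\setminus D\quad\Longrightarrow\quad v\geq0\text{ in }D.
\end{equation}
Indeed, at a negative minimum of $e^{-t}v$ in $D$ we would have $e^{-t}(L+q)v=(L+q+1)(e^{-t}v)<0$.

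\begin{lemma}\label{lem:Psi}
There is $\Psi\in\mathcal C^2(\overline Q)$, depending only on $\Omega,T,A,B$, such that $\Psi\geq0$ and $L\Psi\geq1$ in $Q$, and $\Psi=0$ on $\partial\Omega\times[0,T]$.
\end{lemma}
\begin{proof}
Take $\delta\in\mathcal C^2(\overline\Omega)$, positive in $\Omega$ and equal to $\dist(\cdot,\partial\Omega)$ near $\partial\Omega$. Put $\psi=1-e^{-k\delta}$. On $\partial\Omega\times[0,T]$ we have $L\psi=kL\delta+k^2A\nu\cdot\nu\geq2$ for $k$ large. So $L\psi\geq1$ near this set, while $\psi$ has a positive lower bound away from it. Hence $L\psi+\lambda\psi\geq1$ in $Q$ for $\lambda>0$ large, and we take $\Psi=e^{\lambda t}\psi$.
\end{proof}

\begin{lemma}\label{lem:u}
There is $K>0$ such that, on $\overline Q$ and for $j=1,2$,
\[
0\leq u_j(x,t)\leq R\varphi(t),\qquad R\varphi(t)-u_j(x,t)\leq K|x-x'|.
\]
\end{lemma}
\begin{proof}
By \eqref{Fj}, $(L+q_j)u_j=0$ with $q_j=\int_0^1F_j'(\sigma u_j)\,d\sigma\geq0$. Since $(L+q_j)(R\varphi)\geq0$, applying \eqref{MP} to $u_j$ and to $R\varphi-u_j$ gives the first claim.

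Extend $g$ to a function $G$ with $\|G\|_{\mathcal C^2(\overline\Omega)}\leq C\kappa$. Then $L(u_j-\varphi G)=-F_j(u_j)-L(\varphi G)\geq-K_0$ for some $K_0>0$. So \eqref{MP} gives $u_j\geq\varphi G-K_0\Psi$. The right-hand side is uniformly Lipschitz in $x$ and equals $R\varphi(t)$ at $x=x'$.
\end{proof}

Subtracting the two equations in \eqref{IBVP}, we find that $w$ vanishes on $\overline Q\setminus Q$ and
\begin{equation}\label{w}
(L+q)w=F(u_2),\qquad q=\int_0^1F_1'(u_2+\sigma w)\,d\sigma\in[0,M].
\end{equation}
On $\partial\Omega$ the gradient of $w$ is normal, so $\partial_{\nu_A}w=(A\nu\cdot\nu)\partial_\nu w$. Therefore
\begin{equation}\label{flux}
|\partial_\nu w(x,t)|\leq c_0^{-1}\mu(x)\qquad\text{for }x\in\partial\Omega,\ 0<t\leq T.
\end{equation}
Exchanging $F_1$ and $F_2$ turns $F$ into $-F$ and leaves $\mu$ unchanged. We use this symmetry to fix signs.

For Theorems \ref{thm:unique} and \ref{thm:remote}(ii) only, we also need the strong maximum principle and Hopf's lemma \cite[Chapter 3]{PW}. Suppose that $v\in\mathcal C^{2,1}(\overline\Omega\times(a,b])$ is a nonnegative supersolution of a uniformly parabolic equation with bounded coefficients, and that $v\not\equiv0$. Then $v(\cdot,b)>0$ in $\Omega$, and $\partial_\nu v(x,b)<0$ at every $x\in\partial\Omega$ where $v(x,b)=0$.

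\begin{proof}[Proof of Theorem \ref{thm:unique}]
Suppose that $F\not\equiv0$ on $[0,R]$. By symmetry we may assume that $F\geq0$ on $[0,s]$ and $F(s)>0$ for some $s\in(0,R]$. Choose $t_0$ with $R\varphi(t_0)=s$. By Lemma \ref{lem:u}, \eqref{w} and \eqref{MP}, $w$ is a nonnegative supersolution in $\Omega\times(0,t_0]$. It is not identically zero there, because $F(u_2(x',t_0))>0$. Hopf's lemma gives $\partial_\nu w(x_0,t_0)<0$, which contradicts \eqref{flux}.
\end{proof}

\section{Proof of stability estimates}\label{sec:stab}
All the estimates rest on one lemma.

\begin{lemma}\label{lem:key}
There are $\theta,c_1>0$ with the following property. Let $s\in[0,R]$ and $\eta\geq0$ satisfy
\begin{equation}\label{hyp}
m:=F(s)>0,\qquad F\geq-\eta\ \text{ on }[0,s].
\end{equation}
Choose $t_0\in(0,T_2]$ with $R\varphi(t_0)=s$, and set
\[
r=\theta m,\qquad y=x'-r\nu(x'),\qquad W=w+\eta\Psi .
\]
Then $r\leq r_0$, $2r<t_0$, and
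\begin{enumerate}
\item[\rm(a)] $W\geq0$ and $(L+q)W\geq0$ in $\Omega\times(0,t_0]$;
\item[\rm(b)] $F(u_2)\geq m/2$ in $\Ball(y,r)\times[t_0-2r,t_0]$;
\item[\rm(c)] $W(x,\tau)\geq c_1m\,(r^2-|x-y|^2)$ for $x\in\Ball(y,r)$ and $\tau\in[t_0-r,t_0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\leq t_0$ we have $0\leq u_2\leq s$ by Lemma \ref{lem:u}. Hence $(L+q)W\geq F(u_2)+\eta\geq0$, and (a) follows from \eqref{MP}.

On $[0,R]$ both $F_j$ and $F_j'$ take values in $[0,M]$, so $|F|\leq M$ and $|F'|\leq M$ there. Lemma \ref{lem:u} and the bound $R\varphi'\leq\kappa^2$ give, with $K_1=M(K+\kappa^2)$,
\[
|F(u_2(x,t))-m|\leq K_1\big(|x-x'|+t_0-t\big)\qquad\text{for }0\leq t\leq t_0 .
\]
At $(x',0)$ this reads $m\leq K_1t_0$. With $\theta=\min\{r_0/M,\,1/(8K_1)\}$ we obtain $r\leq r_0$ and $2r<t_0$. On the set in (b) the right-hand side is at most $4K_1r\leq m/2$, which proves (b).

For (c), consider the paraboloid
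\[
z(x,t)=r^2-|x-y|^2-(\tau-t)\qquad\text{on }D=\Ball(y,r)\times(\tau-r^2,\tau].
\]
Since $r\leq1$, the cylinder $D$ lies in the set in (b), and $(L+q)z\leq K_2$ in $D$ for a constant $K_2>0$. With $c_1=1/(2K_2)$ we get $(L+q)(W-c_1mz)\geq0$ in $D$. On $\overline D\setminus D$ we have $z\leq0\leq W$. So $W\geq c_1mz$ by \eqref{MP}, and we take $t=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Write $\mu=\mu(x')$, and first assume \eqref{hyp}. For $\tau=t_0$, both sides of (c) vanish at $x'$. Comparing their normal derivatives and using \eqref{flux}, we find
\begin{equation}\label{step}
2c_1\theta m^2\leq-\partial_\nu W(x',t_0)\leq C(\mu+\eta).
\end{equation}

Now put $m_j=\max_{[0,s_j]}|F|$, so that $m_0=0$ and $m_{N+1}=\|F\|$. If $s\in[s_j,s_{j+1}]$ and $F(s)\neq0$, then \eqref{hyp} holds with $\eta=m_j$, after exchanging $F_1$ and $F_2$ if necessary. Together with $m_j^2\leq Mm_j$, estimate \eqref{step} yields
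\[
m_{j+1}^2\leq C_0(\mu+m_j),\qquad j=0,\dots,N.
\]
If $\mu\leq1$, induction gives $m_j\leq(C_0+1)\mu^{2^{-j}}$, because $C_0(C_0+2)\leq(C_0+1)^2$. Thus $\|F\|\leq(C_0+1)\mu^\gamma$. If $\mu>1$, then $\|F\|\leq M\leq M\mu^\gamma$.
\end{proof}

This completes the proof of \eqref{first}. To reach another boundary point, we move the ball.

\begin{proof}[Proof of Theorem \ref{thm:remote}(i)]
We begin with the path. Let $\rho$ be a radius for which \eqref{ball} holds. The points $x-\rho\nu(x)$, $x\in\partial\Omega$, form a compact subset of the connected open set $\Omega$. So any two of them are joined by a polygon of bounded length whose distance from $\partial\Omega$ is bounded below. We may assume that $r_0$ was chosen smaller than $\rho$ and than this lower bound.

Assume \eqref{hyp}, keep the notation of Lemma \ref{lem:key}, and put $\tau=t_0-r$. Add two normal segments to such a polygon, and traverse it with zero velocity at the vertices. This gives a $\mathcal C^1$ path $\xi:[\tau,t_0]\to\Omega$ with
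\[
\xi(\tau)=y,\qquad \xi(t_0)=x_0-r\nu(x_0),\qquad |\xi'|\leq C/r,\qquad \Ball(\xi(t),r)\subset\Omega .
\]
On the tube $D=\{|x-\xi(t)|<r,\ \tau<t\leq t_0\}$, the function $p=1-|x-\xi(t)|^2/r^2$ satisfies
\[
0<p\leq1,\qquad |Lp|\leq K_3r^{-2},\qquad A\nabla p\cdot\nabla p\geq4c_0(1-p)r^{-2}.
\]
With $a=K_3/(8c_0)$, it follows that
\[
L(p+ap^2)=(1+2ap)Lp-2aA\nabla p\cdot\nabla p\leq K_3(1+2a)\,p\,r^{-2}.
\]
Put $K_4=K_3(1+2a)+M$ and
\[
Z=\frac{c_1mr^2}{1+a}\,e^{-K_4(t-\tau)/r^2}(p+ap^2).
\]
Then $(L+q)Z\leq0$ in $D$. Moreover $Z\leq W$ at $t=\tau$ by (c), and $Z=0\leq W$ on the side of $D$ by (a). So $W\geq Z$ in $D$ by (a) and \eqref{MP}. Comparing normal derivatives at $(x_0,t_0)$ gives
\[
m^2e^{-K_4/(\theta m)}\leq C\sigma,\qquad\text{where }\sigma=\mu(x_0)+\eta .
\]
Since $0<m\leq M$, this implies $e^{-C/m}\leq\sigma$ with a larger $C$. Hence $\log(1+1/\sigma)\leq1+C/m\leq(M+C)/m$, that is, $m\leq C_1\omega(\sigma)$ with $C_1=M+C$.

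The function $\omega$ is increasing and satisfies $\omega(\sigma)\geq\sigma$. By Bernoulli's inequality, $\omega(k\sigma)\leq k\omega(\sigma)$ for $k\geq1$. Define $m_j$ as before and put $\sigma_j=\mu(x_0)+m_j$. Taking $\eta=m_j$ on $[s_j,s_{j+1}]$, we get
\[
\sigma_{j+1}\leq\sigma_j+C_1\omega(\sigma_j)\leq(1+C_1)\omega(\sigma_j).
\]
By induction, $\|F\|\leq\sigma_{N+1}\leq(1+C_1)^{N+1}\omega_{N+1}(\mu(x_0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:remote}(ii)]
Fix a nonzero $h\geq0$ that is the restriction to $\partial\Omega\times[0,T]$ of a smooth function and has compact support in $S\times(T_2,T)$. Let $v\in\mathcal C^{2,1}(\overline Q)$ be the solution \cite[Chapter IV, Theorem 5.2]{LSU} of
\[
-\partial_tv-\nabla\cdot(A\nabla v+Bv)+Mv=0,\qquad v|_{\partial\Omega\times[0,T]}=h,\qquad v(\cdot,T)=0 .
\]
It does not depend on $F_1$ or $F_2$. After reversing time, the maximum principle gives $v\geq0$. Hopf's lemma and compactness then give $v\geq c_2\dist(x,\partial\Omega)$ on $\Omega\times[0,T_2]$, with $c_2>0$ depending also on $S$ and $T_2$.

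We may assume that $F\geq0$ on $[0,R]$ and $m=F(s)=\|F\|>0$. Apply Lemma \ref{lem:key} with $\eta=0$. We have $w\geq0$ in $Q$ by \eqref{MP}, so $(L+M)w\geq F(u_2)\geq0$. We use (b) on $\Ball(y,r/2)\times[t_0-2r,t_0]$, where $v\geq c_2r/2$, and then Green's formula:
\[
c_3\,m\,r^{d+2}\leq\int_QF(u_2)v\leq\int_Qv\,(L+M)w=-\int_{S\times(0,T)}h\,\partial_{\nu_A}w\leq\|h\|_{L^1}\,\mu_S .
\]
Since $r=\theta m$, this gives $m^{d+3}\leq C\mu_S$.
\end{proof}

\section{A counterexample and discussions}\label{sec:example}
A change of the reaction term close to the level $R$ acts only at late times and far from $S$. Its effect on $S$ is therefore exponentially small.

\begin{proof}[Proof of Proposition \ref{prop:false}]
Let $\varphi$ be an admissible profile, and let $\tau\in(0,1/2]$ be such that $\varepsilon:=1-\varphi(1-\tau)$ lies in $(0,1/8]$. Take
\[
F_1=0,\qquad F_2(s)=\varepsilon^{-2}(s-1+\varepsilon)_+^3 .
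\]
Then \eqref{Fj} holds with $M=4$, and $F=F_2\geq0$. We claim that
\begin{equation}\label{small}
\|F\|=\varepsilon,\qquad \mu_S\leq2e^{-1/(4\tau)}.
\end{equation}
The first statement is clear. For the second, note that $g\leq(1+x_1)/2$, so \eqref{MP} gives $0\leq u_2\leq\varphi(t)(1+x_1)/2$. Thus the source in
\[
(\partial_t-\Delta)w=F_2(u_2)
\]
takes values in $[0,1]$, and it vanishes unless $t>1-\tau$ and $x_1>3/4$. In particular $w\geq0$, and $w=0$ for $t\leq1-\tau$.

Fix $\bar x\in S$ and put $\ell(x)=1-x\cdot\bar x$. Then $\ell\geq0$ on $\overline\Omega$, $\ell(\bar x)=0$ and $|\nabla\ell|=1$. If $x\in\Omega$ and $x_1>3/4$, then $x\cdot\bar x\leq-\frac9{16}+\frac7{16}<0$, so $\ell(x)\geq1$. With $\beta=1/(2\tau)\geq1$ and $\sigma=t-1+\tau\in[0,\tau]$, define
\[
V=\sigma e^{\beta^2\sigma}\,\frac{\sinh(\beta\ell)}{\sinh\beta}\geq0 .
\]
It satisfies
\[
(\partial_t-\Delta)V=e^{\beta^2\sigma}\,\frac{\sinh(\beta\ell)}{\sinh\beta}\geq F_2(u_2).
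\]
By \eqref{MP}, $0\leq w\leq V$ for $t\geq1-\tau$. Since $V(\bar x,t)=0$ and $\sinh\beta\geq e^\beta/4$, we obtain
\[
|\partial_\nu w(\bar x,t)|\leq\frac{\tau\beta e^{\beta^2\tau}}{\sinh\beta}=\frac{e^{\beta/2}}{2\sinh\beta}\leq2e^{-\beta/2}.
\]
This proves \eqref{small}.

For (i), take $\varphi(t)=t^2$, so that $T_1=0$, $T_2=T$ and $\tau\leq\varepsilon\leq2\tau$. We have $\mu_S>0$ by Theorem \ref{thm:unique}. For small $\tau$, \eqref{small} gives $\omega(\mu_S)\leq8\tau\leq8\|F\|$, and $\mu_S\to0$ as $\tau\to0$.

For (ii), fix $\varphi_0\in\mathcal C^\infty(\R)$ with $\varphi_0=0$ on $(-\infty,1/2]$, $\varphi_0'>0$ on $(1/2,1)$ and $\varphi_0=1$ on $[1,\infty)$, such that $\varphi_0(1-\sigma)=1-e^{-1/\sqrt\sigma}$ for small $\sigma>0$. The profiles $\varphi(t)=\varphi_0(t+\tau/2)$ are admissible with a common $\kappa$, and $T_2=1-\tau/2<T$. Here $\varepsilon=e^{-\sqrt{2/\tau}}$. So \eqref{small} gives $\mu_S^\gamma/\|F\|\to0$ as $\tau\to0$, for every $\gamma>0$.
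\end{proof}

If $F_2$ is replaced by $\varepsilon F_2$, the family is bounded in $\mathcal C^2([0,1])$. The same bound on $\mu_S$ holds, and $\|F\|=\varepsilon^2$. Thus the second estimate of \cite[Corollary 2.1]{CDJK} fails as well.

The step that breaks down is in Case 2 of the proof of \cite[Theorem 2.2]{CDJK}. There, Hopf's lemma is used to bound the adjoint solution from below by $C\dist(x,\partial\Omega)$ near $(x',t_0)$, with $C$ independent of $F$. But that solution vanishes at a terminal time which depends on $F$ and can be arbitrarily close to $t_0$, and $C$ degenerates as the two times approach each other. The hypotheses of Theorem \ref{thm:remote}(ii) keep these times apart.

\end{document}
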